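\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Thomassen's connectivity partition conjecture\\ for many parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Thomassen from 1983 is equivalent to the statement that every graph of connectivity at least $\sum_{i=1}^r(k_i+1)-1$ has a vertex partition into $r$ parts, the $i$th of which induces a $k_i$-connected graph. Complete graphs show that this bound would be best possible. In this paper, we prove the exact statement whenever $r$ is sufficiently large in terms of $\max_i k_i$. We also prove that connectivity $(1+\eps)\sum_{i}(k_i+1)+C_\eps\max_i k_i$ suffices for all $k_1,\ldots,k_r$. Hence the conjectured bound is asymptotically correct whenever every $k_i$ is small compared with their sum. Both results follow from minimum degree conditions for disjoint highly connected subgraphs.
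\end{abstract}

\noindent\textbf{Keywords:} graph partition, vertex-connectivity, minimum degree, disjoint subgraphs

\noindent\textbf{AMS subject classifications.} 05C40, 05C70, 05C35, 05D40

\section{Introduction}

A basic question about vertex partitions is how much of a graph parameter can be passed on to the parts. For the minimum degree, Stiebitz gave the exact answer in 1996.

\begin{theorem}[\cite{Stiebitz}]\label{thm:Stiebitz}
Let $d_1,\ldots,d_r$ be nonnegative integers. Every graph $G$ with $\delta(G)\ge\sum_{i=1}^r(d_i+1)-1$ has a partition $V(G)=V_1\cup\cdots\cup V_r$ into nonempty sets such that $\delta(G[V_i])\ge d_i$ for every $i$.
\end{theorem}

Much less is known for connectivity. For positive integers $k_1,\ldots,k_r$, let $f(k_1,\ldots,k_r)$ be the least integer $f$ such that every $f$-connected graph $G$ has a partition $V(G)=V_1\cup\cdots\cup V_r$ in which each $G[V_i]$ is $k_i$-connected. Thomassen \cite{Thomassen} and Hajnal \cite{Hajnal} showed that these numbers are finite, and Thomassen conjectured that $f(s,t)=s+t+1$. By induction on the number of parts, his conjecture is equivalent to the following analogue of Theorem~\ref{thm:Stiebitz}.

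\begin{conjecture}[\cite{Thomassen}]\label{conj}
$f(k_1,\ldots,k_r)=\sum_{i=1}^r(k_i+1)-1$.
\end{conjecture}

Hajnal \cite{Hajnal} proved that $f(s,t)\le4s+4t-13$ for $s,t\ge3$, and Liu and Xu \cite{LiuXu} lowered the coefficient from $4$ to $19/6$. Bounds of this kind, for any number of parts, come from splitting the minimum degree and then applying a theorem of Mader \cite{Mader}, or its refinement by Bernshteyn and Kostochka \cite{BK}, inside each part. This loses a constant factor in every part.

K\"uhn and Osthus \cite{KO} showed that one may also require every vertex of one part to have many neighbours in the other. Zhou, Yan and Gao recently obtained a linear bound for this stronger property.

\begin{theorem}[\cite{ZYG}]\label{thm:ZYG}
The vertex set of a $641\ell$-connected graph can be split into sets $S$ and $T$, both inducing $\ell$-connected graphs, so that each vertex of $S$ has at least $\ell$ neighbours in $T$.
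\end{theorem}

In this paper, we show that no constant factor has to be lost when there are many parts. Our first main theorem gives the exact value predicted by Conjecture~\ref{conj}.

\begin{theorem}\label{thm:exact}
For every positive integer $K$ there is $r_0$ such that, for all $r\ge r_0$ and all positive integers $k_1,\ldots,k_r\le K$,
\[
f(k_1,\ldots,k_r)=\sum_{i=1}^r(k_i+1)-1.
\]
\end{theorem}

Our second main theorem places no restriction on the parameters.

\begin{theorem}\label{thm:asym}
For every $\eps>0$ there is $C$ such that, for all positive integers $r,k_1,\ldots,k_r$,
\[
f(k_1,\ldots,k_r)\le(1+\eps)\sum_{i=1}^r(k_i+1)+C\max_i k_i.
\]
\end{theorem}

The complete graph on $\sum_i(k_i+1)-1$ vertices is too small to have the required partition, so $f(k_1,\ldots,k_r)\ge\sum_i(k_i+1)-1$ always holds. Thus Theorem~\ref{thm:asym} confirms Conjecture~\ref{conj} asymptotically whenever $\max_ik_i=o(\sum_ik_i)$. For example, the threshold for a partition into $r$ parts of connectivity $k$ is $(1+o(1))r(k+1)$ as $r\to\infty$, uniformly in $k$. We do not settle the original case $r=2$.

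The main work is to find disjoint highly connected subgraphs. For this we need only the minimum degree.

\begin{theorem}\label{thm:degree}
For every positive integer $K$ there is $r_0(K)$, and for every $\eps>0$ there is $C(\eps)$, such that each of the following conditions forces a graph $G$ to contain disjoint subgraphs $H_1,\ldots,H_r$ with $H_i$ being $k_i$-connected:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\max_ik_i\le K$, $r\ge r_0(K)$ and $\delta(G)\ge\sum_i(k_i+1)-1$;
\item $\delta(G)\ge(1+\eps)\sum_i(k_i+1)+C(\eps)\max_ik_i$.
\end{enumerate}
\end{theorem}

Some lower bound on $r$ is necessary in (i). Indeed, a connected $k$-regular graph that is not $k$-connected has no $k$-connected subgraph.

It is known in related problems that extremal functions become simpler for many disjoint objects. See \cite{CLNWY} for disjoint minors, and \cite{BWW,BT} for the recent asymptotic and exact results on many disjoint directed cycles.

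Applying Theorem~\ref{thm:ZYG} once, with $f(\ell,\ldots,\ell)$ for $t-1$ parts in place of $\ell$, and then partitioning $S$, gives the following corollary. The bound stated in \cite{ZYG} is $641^{t-1}\ell$. A linear bound with a larger constant already follows from the earlier estimates on $f$.

\begin{corollary}\label{cor}
For every $\eps>0$ there is $t_0$ such that, for all $t\ge t_0$ and $\ell\ge1$, every graph of connectivity at least $(641+\eps)t(\ell+1)$ has a partition into sets $V_1,\ldots,V_t$ inducing $\ell$-connected graphs, in which every vertex outside $V_t$ has at least $\ell$ neighbours in $V_t$.
\end{corollary}

Section 2 collects the notation and tools, and reduces Theorems~\ref{thm:exact} and~\ref{thm:asym} to Theorem~\ref{thm:degree}. The two parts of Theorem~\ref{thm:degree} are proved in Sections 3 and 4. Section 5 contains remarks and open problems.

\section{Preliminaries}

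Graphs are finite, simple and nonempty, and disjoint means vertex-disjoint. For $X\subseteq V(G)$, we write $d_X(v)$ for the number of neighbours of $v$ in $X$, and $e(X)$ for the number of edges of $G[X]$. A graph is \textbf{$k$-connected} if it has more than $k$ vertices and no set of fewer than $k$ vertices separates it. Let $\nu_k(G)$ be the largest number of disjoint $k$-connected subgraphs of $G$, and put $[t]=\{1,\ldots,t\}$.

We use two simple facts. A graph on at most $n$ vertices with at least $hn>0$ edges has a subgraph of minimum degree at least $h$. Also, if $\delta(G)\ge d$ for an integer $d$, we may let each vertex select $d$ of its edges and delete all unselected edges. The resulting spanning subgraph has minimum degree at least $d$ and an orientation with all out-degrees at most $d$. In particular, it has at most $d|V(G)|$ edges. We call it a \textbf{$d$-reduction} of $G$.

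We shall use the following theorem of Mader.

\begin{theorem}[\cite{Mader}]\label{thm:Mader}
A graph whose average degree is at least $4k$ has a $k$-connected subgraph.
\end{theorem}

Together with Theorem~\ref{thm:Stiebitz}, it gives
\begin{equation}\label{eq:basic}
\nu_k(G)\ge\left\lfloor\frac{\delta(G)}{5k}\right\rfloor.
\end{equation}

We also need two tiling theorems. For a graph $H$ with chromatic number $\chi\ge2$, let $\sigma$ be the least size of a colour class in a proper $\chi$-colouring. The \textbf{critical chromatic number} of $H$ is $\chi_{\rm cr}(H)=(\chi-1)|V(H)|/(|V(H)|-\sigma)$.

\begin{theorem}[Hajnal--Szemer\'edi \cite{HS}]\label{thm:HS}
Every $n$-vertex graph with minimum degree at least $kn/(k+1)$ contains $\lfloor n/(k+1)\rfloor$ disjoint copies of $K_{k+1}$.
\end{theorem}

\begin{theorem}[Koml\'os \cite{Komlos}]\label{thm:Komlos}
Fix $H$ and $\xi>0$. If $n$ is sufficiently large, then every $n$-vertex graph with minimum degree at least $(1-1/\chi_{\rm cr}(H))n$ contains disjoint copies of $H$ covering at least $(1-\xi)n$ vertices.
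\end{theorem}

A pair $(A,B)$ of disjoint vertex sets is \textbf{$\rho$-regular} if, for all $X\subseteq A$ and $Y\subseteq B$ with $|X|>\rho|A|$ and $|Y|>\rho|B|$, the edge densities of $(X,Y)$ and $(A,B)$ differ by less than $\rho$. We use the degree form of Szemer\'edi's regularity lemma.

\begin{theorem}[see \cite{KS}]\label{thm:reg}
For every $\rho>0$ there is $M$ with the following property. For every $\beta\in[0,1]$, every $n$-vertex graph $G$ has a spanning subgraph $G'$ and a partition $V_0,V_1,\ldots,V_t$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t\le M$, $|V_0|\le\rho n$ and $|V_1|=\cdots=|V_t|$;
\item $d_{G'}(v)\ge d_G(v)-(\beta+\rho)n$ for every vertex $v$;
\item in $G'$, the sets $V_1,\ldots,V_t$ are independent, and each pair of them is $\rho$-regular with density either $0$ or greater than $\beta$.
\end{enumerate}
\end{theorem}

We also use the Chernoff--Hoeffding bounds and the symmetric Lov\'asz Local Lemma (see \cite{AS}). The latter states that finitely many events can be avoided simultaneously if each has probability at most $p$, each is mutually independent of all but at most $D$ of the others, and $ep(D+1)\le1$.

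The next lemma is Thomassen's extension argument \cite{Thomassen}, written for $r$ parts.

\begin{lemma}\label{lem:extend}
Suppose that $G$ has connectivity greater than $\sum_{i=1}^r(k_i-1)$ and contains disjoint subgraphs $H_1,\ldots,H_r$, where $H_i$ is $k_i$-connected. Then $G$ has a partition $V_1,\ldots,V_r$ such that each $G[V_i]$ is $k_i$-connected.
\end{lemma}

\begin{proof}
Choose disjoint sets $V_i$ inducing $k_i$-connected graphs, with their union as large as possible. Suppose that the set $L_0$ of remaining vertices is nonempty. We define nonempty sets $L_0\supseteq L_1\supseteq\cdots\supseteq L_r$. By maximality, $G[V_i\cup L_{i-1}]$ has a separating set $X_i$ with $|X_i|\le k_i-1$. After $X_i$ is deleted, the set $V_i\setminus X_i$ lies in one component. Let $L_i$ be the vertex set of another component.

A neighbour of $L_r$ in $V_i$ or in $L_{i-1}\setminus L_i$ belongs to $X_i$. Hence $L_r$ has at most $\sum_i(k_i-1)$ neighbours outside itself. They separate $L_r$ from $V_1\setminus X_1$, a contradiction.
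\end{proof}

The minimum degree is at least the connectivity. By Lemma~\ref{lem:extend}, Theorems~\ref{thm:exact} and~\ref{thm:asym} therefore follow from Theorem~\ref{thm:degree}.

Finally, Mader's argument gives a better constant for bipartite graphs.

\begin{lemma}\label{lem:bip}
A bipartite graph $G$ with more than $k|V(G)|$ edges has a $k$-connected subgraph.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the vertex classes. Since $e(G)>k|B|$, we have $|A|>k$. Put $\Psi(F)=e(F)-k(|V(F)|-k)$. Choose a minimal subgraph $F$ that has at least $k$ vertices in $A$ and satisfies $\Psi(F)>0$. If $F$ had exactly $k$ vertices in $A$, then $\Psi(F)\le0$. So it has more, and minimality gives $\delta(F)\ge k+1$.

Suppose that a set $S$ with $|S|<k$ separates the rest of $F$ into nonempty sets $P_1$ and $P_2$. Each $P_i$ contains a vertex of $B$, so $F_i=F[P_i\cup S]$ has more than $k$ vertices in $A$. But $\Psi(F_1)+\Psi(F_2)\ge\Psi(F)>0$, contrary to minimality.
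\end{proof}

\section{Proof of Theorem~\ref{thm:degree}(i)}

We first outline the proof. The key step is to show that a graph of large minimum degree $d$ has $(1+c)d/(k+1)$ disjoint $k$-connected subgraphs, unless its order is close to $d$. For graphs of order $O(d)$, this follows by tiling with a suitable complete multipartite graph. For larger graphs there are two possibilities. If most vertices send almost $d$ edges to a small set, we find many copies of $K_{k,k}$. Otherwise we repeatedly remove $k$-connected subgraphs that meet very few edges. The surplus then pays for all bounded losses, and graphs of order close to $d$ are handled by Theorem~\ref{thm:HS}.

The first lemma supplies the subgraphs that meet few edges. It is a simple degree-weighted relative of the results on small dense subgraphs in \cite{JST}.

\begin{lemma}\label{lem:cheap}
Let $k\ge1$ and $0<\gamma<1$, and put $\eta=\gamma/(16k)$. Let $d$ be sufficiently large and $n\ge128kd/\gamma^2$. Suppose that $F$ has at most $n$ vertices, at least $\gamma dn$ edges, maximum degree at most $\eta n$, and an orientation with all out-degrees at most $d$. Then $F$ has a $k$-connected subgraph $H$ with $\sum_{v\in V(H)}d_F(v)\le\gamma n$.
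\end{lemma}

\begin{proof}
At least $\gamma n/2$ vertices have out-degree at least $\gamma d/2$. Since $e(F)\le dn$, at most $\gamma n/4$ vertices have degree greater than $8d/\gamma$. Hence there is a set $U$ of at least $\gamma n/4$ vertices whose degrees lie between $\gamma d/2$ and $8d/\gamma$. For each $v\in U$, fix a set $N_v$ of $\lceil\gamma d/2\rceil$ neighbours.

Put $\theta=\gamma^2/200$, and include each vertex in a set $A$ independently with probability $\theta/d$. Let $\mathcal E_v$ be the event that $|A\cap N_v|=4k$. As $d\to\infty$, the distribution of $|A\cap N_v|$ tends to the Poisson distribution with mean $\gamma\theta/2$. Thus $\Prob(\mathcal E_v)\ge q$ for some $q=q(k,\gamma)>0$. Let $\mathcal G$ be the event that
\[
\sum_{u\in A}d_F(u)\le\frac{\gamma n}2\qquad\text{and}\qquad|A|\le\frac{\gamma^2n}{16d}.
\]
If $\mathcal E_v$ occurs, then $A\cap N_v$ contributes at most half of each of these bounds. The set $A\setminus N_v$ is independent of $\mathcal E_v$. Its expected degree sum is at most $2\theta n$, and its expected size is at most $\theta n/d$. Markov's inequality gives
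\[
\Prob(\mathcal G\mid\mathcal E_v)\ge1-\frac{8\theta}\gamma-\frac{32\theta}{\gamma^2}\ge\frac12.
\]
So there is a choice of $A$ for which $\mathcal G$ holds and $\mathcal E_v$ holds for at least $q\gamma n/8$ vertices $v\in U$. In particular $A\ne\varnothing$. For large $d$ we have $q\gamma n/8\ge2|A|$, so we can choose a set $B$ of $|A|$ such vertices outside $A$.

The graph $F[A\cup B]$ has average degree at least $4k$, and the degrees in $F$ of its vertices sum to at most $\gamma n/2+(8d/\gamma)|A|\le\gamma n$. Now apply Theorem~\ref{thm:Mader}.
\end{proof}

\begin{lemma}\label{lem:surplus}
For every positive integer $K$ there are $c>0$ and an integer $d_0$ such that the following holds for all $k\in[K]$ and all integers $d\ge d_0$. If $G$ has $n\ge(1+1/K)d$ vertices and $\delta(G)\ge d$, then
\[
\nu_k(G)\ge\frac{(1+c)d}{k+1}.
\]
\end{lemma}

\begin{proof}
It suffices to treat each $k$ separately. Put $\eps=1/(4k+4)$, $\gamma=\eps/12$ and $\eta=\gamma/(16k)$, and let $C=\max\{128k/\gamma^2,24/\eta\}$.

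Suppose first that $n\le Cd$. Put $a=\lceil k(n-d)/d\rceil$. Let $H$ be the complete multipartite graph on $a+k$ vertices whose classes have size $a$, except possibly for one smaller class. Then $H$ is $k$-connected and $\chi_{\rm cr}(H)=(a+k)/a$. Hence
\[
1-\frac1{\chi_{\rm cr}(H)}=\frac k{a+k}\le\frac dn.
\]
Moreover,
\[
a+k<\frac{kn}d+1\le\frac nd\left(k+\frac K{K+1}\right).
\]
There are only boundedly many possible graphs $H$. For any fixed $\xi>0$ and all large $d$, Theorem~\ref{thm:Komlos} therefore gives $\nu_k(G)\ge(1-\xi)d/(k+\frac K{K+1})$. This is enough when $\xi$ and $c$ are small.

Now suppose that $n>Cd$. Replace $G$ by a $d$-reduction, and let $L$ be the set of vertices of degree greater than $\eta n$. Then $|L|\le2d/\eta\le n/12$.

\medskip\noindent\textbf{Case 1.} At least $n/2$ vertices outside $L$ have at least $(1-\eps)d$ neighbours in $L$.

We greedily choose disjoint copies of $K_{k,k}$, each with one class in $L$ and the other outside $L$. Suppose that $j$ copies have been chosen, where $jk\le(1-2\eps)d$. At least $n/2-d\ge n/4$ unused vertices outside $L$ have at least $\eps d$ unused neighbours in $L$. Since $|L|\le2d/\eta$, for large $d$ we have
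\[
\frac n4\binom{\lceil\eps d\rceil}k\ge k\binom{|L|}k.
\]
So some $k$ unused vertices of $L$ have $k$ unused common neighbours outside $L$, and we can continue. It follows that
\[
\nu_k(G)\ge\frac{(1-2\eps)d}k=\left(1+\frac1{2k}\right)\frac d{k+1}.
\]

\noindent\textbf{Case 2.} Fewer than $n/2$ vertices outside $L$ have this property.

Then at least $n/3$ vertices of $G-L$ have degree at least $\eps d$ in $G-L$, so $e(G-L)\ge2\gamma dn$. Apply Lemma~\ref{lem:cheap} repeatedly in $G-L$, each time deleting the vertices of the subgraph found. Each step removes at most $\gamma n$ edges, so $d$ steps are possible. Thus $\nu_k(G)\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}\textup{(i)}]
Take $c$ and $d_0$ from Lemma~\ref{lem:surplus}. Some value $k$ occurs at least $r/K$ times among $k_1,\ldots,k_r$. As long as there is a remaining index $i$ with $k_i\ne k$ such that the current graph contains $K_{k_i+1}$, take this clique as $H_i$ and delete its vertices. Let $F$ be the final graph, let $n=|V(F)|$, and let $\Sigma$ be the sum of $k_i+1$ over the remaining indices. Then $\delta(F)\ge\Sigma-1$, and $\Sigma\ge r/K$ is large.

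Suppose first that all remaining values equal $k$. We need $\Sigma/(k+1)$ disjoint $k$-connected subgraphs of $F$. If $n\ge(1+1/K)(\Sigma-1)$, they are given by Lemma~\ref{lem:surplus}, since $(1+c)(\Sigma-1)\ge\Sigma$. Otherwise $\delta(F)\ge kn/(k+1)$, and they are given by Theorem~\ref{thm:HS}, since $n\ge\Sigma$.

In the remaining case, $F$ contains no $K_{K+1}$. By Tur\'an's theorem, every subgraph $F'$ of $F$ has at least $(1+1/K)\delta(F')$ vertices. For $j\in[K]$, let $r_j$ be the number of remaining indices with $k_i=j$, and put
\[
d_j=\max\left\{d_0,\left\lceil\frac{r_j(j+1)}{1+c}\right\rceil\right\}.
\]
For large $\Sigma$ we have $\sum_{j=1}^K(d_j+1)\le\Sigma/(1+c)+K(d_0+2)\le\Sigma$. By Theorem~\ref{thm:Stiebitz}, $F$ has disjoint subgraphs $F_1,\ldots,F_K$ with $\delta(F_j)\ge d_j$. Lemma~\ref{lem:surplus} gives $\nu_j(F_j)\ge r_j$ for every $j$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}(ii)}

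We again begin with an outline. By Theorem~\ref{thm:Stiebitz} and part (i), it is enough to find almost $R$ disjoint $k$-connected subgraphs in a graph of minimum degree $d=Rk$. Here $R$ is a large constant and $k\to\infty$. Random vertex sets of density slightly more than $1/R$ have the right degrees, but they may have small separators.

For graphs of order $O(d)$, we remove this obstruction before sampling. A fixed point argument shows that a weighted graph can be split along a small separator so that the minimum degrees of the two pieces add up to the original minimum degree.

For larger graphs, we set aside the vertices of large degree and a few small dense subgraphs, in the spirit of the sparse decomposition in \cite{LKS}. The rest is locally sparse, and there minimum degree slightly above $k$ forces a $k$-connected subgraph. The degree lost to the vertices set aside is recovered in an unbalanced bipartite graph.

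Throughout this section, asymptotic notation and the phrase ``with high probability'' refer to $k\to\infty$ with all the constants, including $R$, fixed.

\subsection{Dense graphs}

Let $w$ be a symmetric $t\times t$ matrix with entries in $[0,1]$. For a nonzero function $\mu:[t]\to\mathbb R_{\ge0}$, put $(w\mu)(i)=\sum_jw_{ij}\mu(j)$ and $\mu(S)=\sum_{i\in S}\mu(i)$. For $h>0$, call $\mu$ \textbf{$h$-solid} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(w\mu)(i)\ge h$ for every $i$ in the support of $\mu$;
\item $\mu(S)\ge h$ for every partition $P_1\cup S\cup P_2$ of the support such that $P_1,P_2\ne\varnothing$ and $w$ vanishes on $P_1\times P_2$.
\end{enumerate}

\begin{lemma}\label{lem:solid}
If $\mu$ satisfies (a), then $\mu=\mu_1+\cdots+\mu_q$ for some $q\le2^t$, where $\mu_j$ is $h_j$-solid and $h_1+\cdots+h_q=h$.
\end{lemma}

\begin{proof}
We use induction on the size $s$ of the support, proving the bound $q\le2^s$. We may assume that (b) fails for a partition $P_1\cup S\cup P_2$, so $\mu(S)<h$.

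For $\theta\in[0,1]^S$, let $\mu'$ agree with $\mu$ on $P_1$, take the value $\theta_i\mu(i)$ at each $i\in S$, and vanish elsewhere. Put
\[
\mu''=\mu-\mu',\qquad a=\mu'(S)+\frac{h-\mu(S)}2,\qquad g_i(\theta)=(w\mu')(i)-a\quad(i\in S).
\]
Note that $0<a<h$. By Brouwer's theorem, the map
\[
\theta\longmapsto\bigl(\min\{1,\max\{0,\theta_i+g_i(\theta)\}\}\bigr)_{i\in S}
\]
has a fixed point, which we now take as $\theta$. If $\theta_i>0$, then $g_i(\theta)\ge0$, so $(w\mu')(i)\ge a$. If $\theta_i<1$, then $g_i(\theta)\le0$, so $(w\mu'')(i)\ge h-a$.

Since the entries of $w$ are at most $1$, we also have
\begin{align*}
(w\mu')(i)&\ge h-\mu''(S)\ge a&&\text{for }i\in P_1,\\
(w\mu'')(i)&\ge h-\mu'(S)\ge h-a&&\text{for }i\in P_2.
\end{align*}
Thus $\mu'$ and $\mu''$ satisfy (a) with $a$ and $h-a$, respectively. Both are nonzero and have smaller support than $\mu$. The result follows by induction.
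\end{proof}

\begin{lemma}\label{l:dense}
For all $0<\eps\le1/20$ and $C\ge1$ there is $R_0$ such that the following holds for every integer $R\ge R_0$ and all sufficiently large $k$. If $G$ has $n\le CRk$ vertices and $\delta(G)\ge Rk$, then $\nu_k(G)\ge(1-5\eps)R$.
\end{lemma}

\begin{proof}
Put $\beta=\eps/(3C)$. Choose $\tau>0$ with $(1-5\tau/\beta)(1+\eps)\ge1$, and then $\rho>0$ with $4\sqrt\rho<\beta\tau^2$. Apply Theorem~\ref{thm:reg}, and let $R_0=2^M/\eps$. From now on, all edges are taken in $G'$.

Let $m=|V_1|$, let $w_{ij}$ be the density of $(V_i,V_j)$, and put $w_{ii}=0$. Call $i$ and $j$ \emph{adjacent} if $w_{ij}>0$. Averaging degrees over $V_i$ gives
\[
\sum_jw_{ij}m\ge Rk-(\beta+2\rho)n\ge(1-\eps)Rk.
\]
Apply Lemma~\ref{lem:solid} to the constant function $m$, with $h=(1-\eps)Rk$. Replace each $\mu_j$ by $\lfloor h_j/((1+3\eps)k)\rfloor$ copies of the function $(1+3\eps)k\mu_j/h_j$. This gives at least
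\[
\frac{(1-\eps)R}{1+3\eps}-2^M\ge(1-5\eps)R
\]
functions, each $(1+3\eps)k$-solid, whose sum is at most $m$ in every coordinate. In each function, replace the values smaller than $\eps k/M$ by zero. This removes total weight at most $\eps k$, so each resulting function $\lambda$ is $(1+2\eps)k$-solid.

Independently assign every vertex of $V_i$ to at most one of these functions, choosing $\lambda$ with probability $\lambda(i)/m$. The nonzero probabilities are bounded below by a constant. Fix $\lambda$, let $X_i$ be the set of vertices of $V_i$ assigned to it, and put $x_i=|X_i|$. It suffices to show that, with high probability, $\bigcup_iX_i$ contains a $k$-connected subgraph. We consider only indices in the support of $\lambda$. With high probability $x_i=(1+o(1))\lambda(i)$ for all $i$, and then $x$ is $(1+\eps)k$-solid.

\begin{claim}\label{cl:disc}
With high probability, for all adjacent $i,j$ and all $Y\subseteq X_i$ and $Y'\subseteq X_j$,
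\[
\bigl|e(Y,Y')-w_{ij}|Y||Y'|\bigr|<\beta\tau^2x_ix_j.
\]
\end{claim}

\begin{proof}
For $u,u'\in V_i$ and $v\in V_j$, put
\[
\phi(u,v)=\mathbf 1_{uv\in E(G')}-w_{ij},\qquad c(u,u')=\frac1m\sum_{v\in V_j}\phi(u,v)\phi(u',v).
\]
By regularity, for all but $6\rho m^2$ pairs $(u,u')$, both vertices have $(w_{ij}\pm\rho)m$ neighbours in $V_j$ and they have $(w_{ij}\pm\rho)^2m$ common neighbours there. For these pairs $|c(u,u')|\le5\rho$. So the average of $|c|$ over $V_i^2$ is at most $11\rho$.

Define $c'$ as $c$, but averaging over $X_j$. By Hoeffding's inequality, with high probability $|c-c'|\le\rho$ for all pairs. Applying the same inequality to the two arguments of $c$ in turn, with high probability the average of $|c|$ over $X_i^2$ is at most $12\rho$. The Cauchy--Schwarz inequality now gives
\[
\Bigl(\sum_{u\in Y,\,v\in Y'}\phi(u,v)\Bigr)^2\le x_j\sum_{v\in X_j}\Bigl(\sum_{u\in Y}\phi(u,v)\Bigr)^2\le x_j^2\sum_{u,u'\in X_i}|c'(u,u')|\le16\rho x_i^2x_j^2,
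\]
which proves the claim.
\end{proof}

Assume that these events hold. Put $D_i=\sum_jw_{ij}x_j$, and let $N_i$ be the sum of $x_j$ over the indices $j$ adjacent to $i$. Then $(1+\eps)k\le D_i\le N_i\le D_i/\beta$. Call $v\in X_i$ \emph{poor} if it has fewer than $D_i-\tau N_i$ neighbours in $\bigcup_jX_j$. By Claim~\ref{cl:disc},
\[
\sum_{v\in X_i}\sum_j\max\{0,\,w_{ij}x_j-d_{X_j}(v)\}\le\tau^2x_iN_i,
\]
so at most $\tau x_i$ vertices of $X_i$ are poor. Let $F$ be the graph induced by the vertices of $\bigcup_iX_i$ that are not poor. We show that $F$ is $k$-connected.

Let $Z\subseteq V(F)$ with $|Z|<k$, and put $Y_i=(X_i\cap V(F))\setminus Z$. Call $i$ \emph{blocked} if $|Y_i|<3\tau x_i$. The total $x$-weight of the blocked indices is less than $k/(1-4\tau)\le(1+\eps)k$. Since $x$ is $(1+\eps)k$-solid, every index is adjacent to an unblocked one, and the unblocked indices form a connected graph.

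Consider adjacent unblocked indices $i,j$ and the bipartite graph between $Y_i$ and $Y_j$. By Claim~\ref{cl:disc}, there is an edge between any $\tau x_i$ vertices of $Y_i$ and any $\tau x_j$ vertices of $Y_j$. So a union of components with at least $\tau x_i$ vertices in $Y_i$ misses fewer than $\tau x_j$ vertices of $Y_j$, and hence misses fewer than $\tau x_i$ vertices of $Y_i$. Some single component has at least $\tau x_i$ vertices in $Y_i$. Otherwise a minimal such union would have fewer than $2\tau x_i$, although $|Y_i|\ge3\tau x_i$. This component contains more than half of both $Y_i$ and $Y_j$.

It follows that one component $Q$ of $F-Z$ misses fewer than $\tau x_i$ vertices of $Y_i$ for every unblocked $i$. Hence $|Y_i\setminus V(Q)|\le3\tau x_i$ for every $i$. Each vertex of each $Y_i$ therefore has at least
\[
D_i-5\tau N_i-|Z|\ge(1-5\tau/\beta)(1+\eps)k-|Z|\ge k-|Z|>0
\]
neighbours in $Q$. Thus $F-Z$ is connected. Taking $Z=\varnothing$ also shows that $F$ has more than $k$ vertices.
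\end{proof}

\subsection{Sparse graphs}

Call a graph \textbf{$(\Delta,s)$-thin} if its maximum degree is at most $\Delta$ and, for each vertex $v$, at most $s$ other vertices have more than $s$ common neighbours with $v$. Subgraphs of a $(\Delta,s)$-thin graph are again $(\Delta,s)$-thin.

The next proof isolates a highly connected subgraph by choosing a minimal set with small boundary, as in \cite{KO,PTT}. We measure the boundary by a sum of square roots.

\begin{lemma}\label{lem:thin}
For all $0<\eps<1$ and $\Lambda\ge1$ there is $0<\rho<1$ such that, for all sufficiently large $k$, every $(\Lambda k,\rho k)$-thin graph $F$ with $\delta(F)\ge(1+2\eps)k$ has a $k$-connected subgraph.
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $8\sqrt{\theta\Lambda}\le\eps/4$. Put
\[
m=1+8\sqrt{\Lambda/\theta},\qquad\beta=\frac\eps{4m},\qquad\rho=\frac{\beta^2}{2\Lambda+m}.
\]
If $|X|\le mk$ and $\rho k\ge1$, then counting common neighbours gives
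\[
\sum_{v\in X}d_X(v)^2\le|X|\bigl((\rho k+1)\Lambda k+\rho k|X|\bigr)\le\beta^2k^2|X|.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sparse}
e(X)\le\beta k|X|\qquad\text{whenever }|X|\le mk.
\end{equation}
Define
\[
\Phi(X)=\sum_{u\notin X}\sqrt{d_X(u)},\qquad B=8k\sqrt{\Lambda k}.
\]
Choose a minimal set $X$ with $|X|>k$ and $\Phi(X)\le B$. Such a set exists, as $\Phi(V(F))=0$. Starting from $X$, repeatedly remove a vertex that has at least $\eps k$ neighbours outside the current set.

\begin{claim}
Fewer than $k$ vertices are removed.
\end{claim}

\begin{proof}
Otherwise let $Y$ consist of the first $k$ removed vertices. At least $\eps k^2$ edges lie inside $Y$ or join $Y$ to $V(F)\setminus X$. Let $Q=\{u\notin X:d_X(u)\ge\theta k\}$. Then $|Q|\le B/\sqrt{\theta k}=(m-1)k$, so $e(Y\cup Q)\le\beta mk^2=\eps k^2/4$ by \eqref{eq:sparse}. The number of edges from $X$ to $V(F)\setminus(X\cup Q)$ is at most $\sqrt{\theta k}\,\Phi(X)\le\eps k^2/4$. This is a contradiction.
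\end{proof}

Let $Y$ be the set of all removed vertices. The graph $F[X\setminus Y]$ is nonempty and has minimum degree at least $(1+\eps)k$. Suppose that a set $S$ with $|S|<k$ separates the rest of it into nonempty sets $P_1$ and $P_2$. Then $\delta(F[P_i])\ge\eps k$, so $|P_i|>mk\ge k$ by \eqref{eq:sparse}. Since $\sqrt a+\sqrt b\le\sqrt{2(a+b)}$, we have
\[
\Phi(P_1)+\Phi(P_2)\le\sqrt2\,\Phi(X)+2|S\cup Y|\sqrt{\Lambda k}\le\left(\sqrt2+\frac12\right)B<2B.
\]
So one of $P_1,P_2$ contradicts the minimality of $X$. Hence $F[X\setminus Y]$ is $k$-connected.
\end{proof}

\begin{lemma}\label{lem:packs}
For all $0<\eps\le1/20$ and $\Lambda\ge1$ there is $0<\rho<1$ such that the following holds for every integer $R\ge2/\eps$ and all sufficiently large $k$. Put $d=Rk$ and let $\eps d\le h\le d$. Then $\nu_k(F)\ge\lfloor h/((1+4\eps)k)\rfloor$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
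\item $F$ is $(\Lambda d,\rho d)$-thin and $\delta(F)\ge h$;
\item $F$ is bipartite with nonempty classes $A$ and $B$, where $|B|\ge|A|/\eps$ and every vertex of $B$ has degree at least $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho$ so that $4\rho/\eps$ is the constant given by Lemma~\ref{lem:thin} for $\eps$ and $4\Lambda/\eps$. Put $p=(1+4\eps)k/h$, so that $1/R\le p\le2/(\eps R)\le1$. Form $\lfloor1/p\rfloor$ disjoint sets $U_i$ by assigning the vertices independently, each going to $U_i$ with probability $p$.

In case (i), call $u\ne v$ a \emph{partner} of $v$ if they have more than $\rho d$ common neighbours. Let $\mathcal E_v$ be the event that, for some $i$, one of the following statements fails:
\begin{itemize}
\item $(1+2\eps)k\le d_{U_i}(v)\le4\Lambda k/\eps$;
\item $U_i$ contains at most $4\rho k/\eps$ partners of $v$;
\item each other vertex that is not a partner of $v$ has at most $4\rho k/\eps$ common neighbours with $v$ in $U_i$.
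\end{itemize}
Only vertices within distance two of $v$ matter, and there are $O(k^2)$ of them. The Chernoff bounds give $\Prob(\mathcal E_v)\le e^{-\Omega(k)}$, and $\mathcal E_v$ is mutually independent of all but $O(k^4)$ of the other events. By the Local Lemma, we can avoid all these events. Each $F[U_i]$ is then nonempty and $(4\Lambda k/\eps,4\rho k/\eps)$-thin, with minimum degree at least $(1+2\eps)k$. Lemma~\ref{lem:thin} completes this case.

In case (ii), we have $|B|\ge|A|\ge\eps d$. With high probability, $|A\cap U_i|=(1+o(1))p|A|$ and $|B\cap U_i|=(1+o(1))p|B|$ for all $i$. By the Chernoff bound and Markov's inequality, with high probability only $o(|B|)$ vertices of $B$ have fewer than $(1+3\eps)k$ neighbours in some $U_i$. Discard these vertices, and let $A_i$ and $B_i$ be the two classes remaining in $U_i$. Then $|B_i|\ge|A_i|/(2\eps)$, so
\[
e(A_i\cup B_i)\ge(1+3\eps)k|B_i|>k(|A_i|+|B_i|).
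\]
Now apply Lemma~\ref{lem:bip}.
\end{proof}

\begin{lemma}\label{l:sparse}
Let $N\ge20$ be an integer and $\eps=1/N$. There are $C$ and $R_0$ such that the following holds for every integer $R\ge R_0$ and all sufficiently large $k$. If $G$ has $n\ge CRk$ vertices and $\delta(G)\ge Rk$, then $\nu_k(G)\ge(1-11\eps)R$.
\end{lemma}

\begin{proof}
Put $M=2N^3$ and $\Lambda=4(M+1)^N$, and take $\rho$ from Lemma~\ref{lem:packs}. Set
\[
\rho_1=\frac{\rho^2}{2\Lambda+2},\qquad J=\left\lceil\frac{10}{\rho_1}\right\rceil,\qquad C=J\Lambda(\Lambda+1),\qquad R_0=\max\left\{\frac5{\rho_1},\frac3\eps\right\}.
\]
Put $d=Rk$, and replace $G$ by a $d$-reduction.

\begin{claim}
We may assume that there is a nonempty set $A_0$ with $|A_0|\le3n/\Lambda$ such that $G-A_0$ is $(\Lambda d,\rho d)$-thin.
\end{claim}

\begin{proof}
First delete the at most $2n/\Lambda$ vertices of degree greater than $\Lambda d$. If the current graph is not $(\Lambda d,\rho d)$-thin, then there are a vertex $v$ and $\lceil\rho d\rceil$ other vertices, each having more than $\rho d$ common neighbours with $v$. These other vertices and the neighbours of $v$ form a set of size at most $(\Lambda+1)d$ spanning at least $(\rho d)^2/2$ edges. This set contains a subgraph of minimum degree at least $\rho_1d$. By \eqref{eq:basic}, it contains at least $\rho_1R/10$ disjoint $k$-connected subgraphs. Delete the set and repeat.

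If we find $J$ such sets, then $\nu_k(G)\ge R$. Otherwise at most $J(\Lambda+1)d\le n/\Lambda$ further vertices are deleted. Let $A_0$ be the set of all deleted vertices, or any single vertex if none was deleted.
\end{proof}

We enlarge $A_0$ in at most $N$ rounds. In round $j$, start with $A_{j-1}$ and add vertices one at a time, each having at least $j\eps d$ neighbours in the current set. If $M|A_{j-1}|$ vertices can be added, stop at that point, call the resulting set $A_j$, and declare the round successful. If the process gets stuck earlier, keep the vertices added and perform no further rounds.

Let $j$ be the number of successful rounds, and let $A^*$ be the final set. Then $|A^*|\le(M+1)^N|A_0|<n$. The graph $F_1=G-A^*$ is $(\Lambda d,\rho d)$-thin, and the stopping rule gives
\[
\delta(F_1)\ge h_1:=d-(j+1)\eps d.
\]
(This bound is trivial when $j=N$.) If $j=0$, then Lemma~\ref{lem:packs}(i) finishes the proof. So assume that $j\ge1$, and put $A=A_{j-1}$, $B=A_j\setminus A$ and $\sigma=\lceil j\eps d\rceil\le d$.

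For each $b\in B$, select $\sigma$ edges from $b$ to vertices that were already in the set when $b$ was added. Let $a(b)$ be the number of these edges that end in $A$, and let $\bar a$ be the average of $a(b)$ over $B$. The other selected edges form a graph $F_B$ on $B$ with $(\sigma-\bar a)|B|$ edges.

Since $a(b)\le d$, at least $\eps|B|$ vertices $b\in B$ satisfy
\[
a(b)\ge h_2:=\bar a-\eps d.
\]
Among these, choose a set $B'$ of $N|A|\le\eps|B|$ vertices with the smallest degrees in $F_B$. The sum of their degrees in $F_B$ is at most
\[
\frac{N|A|}{\eps|B|}\cdot2d|B|=2N^2d|A|=\eps d|B|.
\]
Hence $F_B-B'$ has at least $h_3|B|$ edges, where $h_3:=\sigma-\bar a-\eps d$. It therefore has a subgraph $F_3$ with $\delta(F_3)\ge h_3$. This subgraph avoids $A_0$, so it is $(\Lambda d,\rho d)$-thin. Let $F_2$ be the bipartite graph between $A$ and $B'$.

The graphs $F_1,F_2,F_3$ are disjoint, and $h_1+h_2+h_3\ge(1-3\eps)d$. Ignore each $F_i$ with $h_i<\eps d$. To the others apply Lemma~\ref{lem:packs}, using part (i) for $F_1,F_3$ and part (ii) for $F_2$. We obtain
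\[
\nu_k(G)\ge\frac{(1-6\eps)R}{1+4\eps}-3\ge(1-11\eps)R.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}\textup{(ii)}]
Fix a small $\xi>0$. Lemmas~\ref{l:sparse} and~\ref{l:dense}, used with the same constant $C$, give integers $R\ge1/\xi$ and $k_0$ such that
\begin{equation}\label{eq:batch}
\nu_k(F)\ge(1-\xi)R\qquad\text{whenever }k\ge k_0\text{ and }\delta(F)\ge Rk.
\end{equation}
Let $r_0=r_0(k_0)$ be as in part (i), and put $K=\max_ik_i$. Call an index $i$ \emph{small} if $k_i\le k_0$, and \emph{large} otherwise.

Add $r_0$ dummy requirements equal to $1$ to the small ones. By part (i), all the subgraphs with small indices can be found in any graph of minimum degree at least $\sum_{i\text{ small}}(k_i+1)+2r_0-1$.

For $j\ge0$, put $\ell_j=\lfloor K/(1+\xi)^j\rfloor$. Assign each large index $i$ to the largest $j$ with $\ell_j\ge k_i$. Then $k_i\le\ell_j\le(1+\xi)k_i$. Let $r_j$ be the number of indices assigned to $j$. By \eqref{eq:batch}, the corresponding subgraphs can be found in $\lceil r_j/((1-\xi)R)\rceil$ disjoint graphs, each of minimum degree at least $R\ell_j$.

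By Theorem~\ref{thm:Stiebitz}, $G$ contains disjoint subgraphs with all these minimum degrees provided that $\delta(G)$ is at least
\[
\sum_{i\text{ small}}(k_i+1)+2r_0+\sum_{j:\,r_j>0}(R\ell_j+1)\left(\frac{r_j}{(1-\xi)R}+1\right).
\]
We have $R\ell_j+1\le(1+\xi)R\ell_j$ whenever $r_j>0$, and $\sum_j\ell_j\le(1+\xi)K/\xi$. So this expression is at most
\[
\frac{(1+\xi)^2}{1-\xi}\sum_{i=1}^r(k_i+1)+\left(2r_0+\frac{(1+\xi)^2R}\xi\right)K.
\]
Choosing $\xi$ with $(1+\xi)^2/(1-\xi)\le1+\eps$ proves the theorem.
\end{proof}

\section{Remarks}

The constants $r_0$ and $C$ in our theorems are very large, because the proofs rely on the regularity lemma. The following question lies between Theorem~\ref{thm:exact} and Conjecture~\ref{conj}.

\begin{problem}
Is there an absolute constant $r_0$ such that $f(k,\ldots,k)=r(k+1)-1$, with $r$ parts, for all $k$ and all $r\ge r_0$?
\end{problem}

The coefficient $641$ in Corollary~\ref{cor} is inherited from Theorem~\ref{thm:ZYG}. Our argument does not control the part to which the unused vertices are added, so it does not show that the extra neighbourhood condition comes at no cost.

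\begin{problem}
Does Corollary~\ref{cor} hold with $641$ replaced by $1$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BWW} J. Bang-Jensen, G. Wang and Y. Wang, An asymptotic bound for the Bermond--Thomassen conjecture, arXiv:2610.11517.
\bibitem{BT} The Bermond--Thomassen conjecture for sufficiently large $k$, arXiv:2612.36586.
\bibitem{BK} A. Bernshteyn and A. Kostochka, On the number of edges in a graph with no $(k+1)$-connected subgraphs, \emph{Discrete Math.} 339 (2016), 682--688.
\bibitem{CLNWY} E. Cs\'oka, I. Lo, S. Norin, H. Wu and L. Yepremyan, The extremal function for disconnected minors, \emph{J. Combin. Theory Ser. B} 126 (2017), 162--174.
\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H os, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.
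\bibitem{Hajnal} P. Hajnal, Partition of graphs with condition on the connectivity and minimum degree, \emph{Combinatorica} 3 (1983), 95--99.
\bibitem{LKS} J. Hladk\'y, J. Koml\'os, D. Piguet, M. Simonovits, M. Stein and E. Szemer\'edi, The approximate Loebl--Koml\'os--S\'os conjecture I: The sparse decomposition, \emph{SIAM J. Discrete Math.} 31 (2017), 945--982.
\bibitem{JST} O. Janzer, B. Sudakov and I. Tomon, Small subgraphs with large average degree, \emph{Combinatorica} 44 (2024).
\bibitem{Komlos} J. Koml\'os, Tiling Tur\'an theorems, \emph{Combinatorica} 20 (2000), 203--218.
\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol. 2, Bolyai Soc., 1996, 295--352.
\bibitem{KO} D. K\"uhn and D. Osthus, Partitions of graphs with high minimum degree or connectivity, \emph{J. Combin. Theory Ser. B} 88 (2003), 29--43.
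\bibitem{LiuXu} M. Liu and B. Xu, On connected partition with degree constraints, \emph{Discrete Math.} 345 (2022).
\bibitem{Mader} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.
\bibitem{PTT} I. Penev, S. Thomass\'e and N. Trotignon, Isolating highly connected induced subgraphs, \emph{SIAM J. Discrete Math.} 30 (2016), 592--619.
\bibitem{Stiebitz} M. Stiebitz, Decomposing graphs under degree constraints, \emph{J. Graph Theory} 23 (1996), 321--324.
\bibitem{Thomassen} C. Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, \emph{J. Graph Theory} 7 (1983), 165--167.
\bibitem{ZYG} J. Zhou, J. Yan and Y. Gao, A linear bound for a connectivity partition in graphs, arXiv:2610.09365.
\end{thebibliography}
\end{document}
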